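# Limits on the Casimir–Lifshitz Force for Magnetized Media and the Absence of Repulsion between Bulk Magnetoplasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive material-independent limits on the effect of a static magnetic field on the Casimir force. For two bodies of arbitrary shape whose charges feel the field through the Lorentz force, the modulus of the interaction free energy never exceeds its zero-field value. We then consider two gyroelectric half spaces with their axes normal to the surface. We prove that they attract at every distance and temperature if their transverse resistivity at imaginary frequencies is at least the longitudinal one. This covers every isotropic Drude–Lorentz medium, including InSb, in parallel or antiparallel fields of any strength. The pressure always lies between 1/100 of its zero-field value and that value itself. In the nonretarded limit the optimal lower fraction is 1/4. Attraction persists for plates thicker than 90 gap widths, whereas thin films of the same media can repel.

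## I. Introduction

Two neutral plates in vacuum interact through fluctuations of the electromagnetic field [1,2]. For reciprocal dielectrics that are mirror images of each other the force is attractive [3]. A magnetic field breaks reciprocity and removes this guarantee. Repulsion has been predicted for Hall sheets [4,5] and for Weyl semimetals [6].

Fuchs *et al.* [7] derived the force between nonreciprocal half spaces and evaluated it for InSb in a field normal to the surfaces. For one set of material parameters they found numerically that the force stays attractive and drops by a factor of up to 2.3. A hypothetical garnet-like permittivity gave repulsion. This leaves open whether another doping, a stronger field or a pair of different semiconductors could cancel or reverse the force.

Later general results do not decide this question. Gelbwaser-Klimovsky *et al.* [8] established the scattering formula for nonreciprocal bodies. They showed that, at leading order in reflections, mirror images have an attractive reciprocal term and a repulsive antireciprocal one, and either may dominate. Conditions for repulsion are known for two-dimensional sheets, either with constant conductivities [9] or, in the quantum-geometric bounds of Grushin [10], at large distances. The classic bounds for passive mirrors [11] allow both signs. A weakening of the force by an in-plane field was observed numerically in Ref. [12].

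Here we settle the question for the geometry of Ref. [7], to all orders in reflections and for arbitrary dispersion. The main tool is a disk of operators that contains the scattering operator for every field strength. Such disks and their behavior under linear-fractional maps are classical [13], and operator inequalities have been used for reciprocal Casimir problems [3,14]. The new steps are to place the ends of the disk at zero and infinite field, to derive from it a lower bound for each mode, and to show that the sum of these bounds is positive although individual modes can repel.

Section II introduces the disks, and Sec. III applies them to bodies of arbitrary shape. Section IV turns to planar surfaces. Section V gives the condition on the permittivity and its consequences for the reflection coefficients. Section VI proves attraction and examines the nonretarded limit and plates of finite thickness.

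## II. Scattering Operators for Magnetized Media

We consider local media with $\mu=1$ in thermal equilibrium and set $c=1$. At an imaginary frequency $\mathrm i\xi$, $\xi>0$, the susceptibility $\chi=\epsilon-1$ is a real tensor. The vacuum propagator $\mathsf G=\xi^2(\nabla\times\nabla\times+\xi^2)^{-1}$ has the Fourier symbol $(\xi^2+\mathbf{qq})/(\xi^2+q^2)$, so that $0\le\mathsf G\le1$. A body has the scattering operator

$$\mathsf T[\chi]=\chi(1+\mathsf G\chi)^{-1}.\tag{1}$$

For bounded Hermitian operators $0\le M_-\le M_+$, we write $M\in\mathbb D[M_-,M_+]$ if there are operators $\Lambda$ and $W$ with

$$M=M_-+\Lambda^\dagger W\Lambda,\qquad \Lambda^\dagger\Lambda=M_+-M_-,\qquad \|2W-1\|\le1.\tag{2}$$

For numbers, this is the disk with diameter $[M_-,M_+]$. The last condition is equivalent to $\operatorname{Re}\langle f,Wf\rangle\ge\|Wf\|^2$ for all $f$, and it implies $\|W\|\le1$. By polar decomposition one may take $\Lambda=(M_+-M_-)^{1/2}$.

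The relation is preserved when $M$ and $M_\pm$ are all transformed by $M\mapsto K^\dagger MK$. Taking direct sums of the $W$'s shows that such relations can be added. Adding terms with $W=0$ or $W=1$ shows that the disk grows when $M_-$ is lowered or $M_+$ is raised.

The scattering map also preserves disks. Let $\chi=\chi_-+KWK$ with $K=(\chi_+-\chi_-)^{1/2}$. Define $U=(1+\mathsf G\chi_-)^{-1}$ and $\Gamma=KU\mathsf GK\ge0$. The resolvent identity gives

$$\mathsf T[\chi]-\mathsf T[\chi_-]=U^\dagger K\,W(1+\Gamma W)^{-1}KU=\Lambda^\dagger W'\Lambda,$$

where

$$\Lambda=(1+\Gamma)^{-1/2}KU,\qquad W'=(1+\Gamma)^{1/2}W(1+\Gamma W)^{-1}(1+\Gamma)^{1/2}.\tag{3}$$

The inverse exists because $1+\Gamma^{1/2}W\Gamma^{1/2}$ has Hermitian part at least 1. Writing $(1+\Gamma)^{1/2}f=(1+\Gamma W)f'$, we find

$$\operatorname{Re}\langle f,W'f\rangle=\operatorname{Re}\langle f',Wf'\rangle+\langle Wf',\Gamma Wf'\rangle\ge\langle Wf',(1+\Gamma)Wf'\rangle=\|W'f\|^2.$$

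Moreover, $\Lambda$ does not depend on $W$, and $W=1$ gives $W'=1$. Therefore

$$\chi\in\mathbb D[\chi_-,\chi_+]\quad\Longrightarrow\quad\mathsf T[\chi]\in\mathbb D\big[\mathsf T[\chi_-],\mathsf T[\chi_+]\big].\tag{4}$$

A Drude–Lorentz medium in a static field $\mathbf B$ has the susceptibility

$$\chi_{\mathbf B}(\mathrm i\xi)=\chi_b+\sum_j\Omega_j^2\left[(\xi^2+\gamma_j\xi+\omega_j^2)\,1+\xi\,\boldsymbol\omega_{c,j}\times\right]^{-1}.\tag{5}$$

Here $\chi_b\ge0$ is an isotropic background, $\gamma_j\ge0$ are damping constants, and the cyclotron vectors $\boldsymbol\omega_{c,j}$ are proportional to $\mathbf B$. All parameters may be bounded functions of position.

Each bracket has the form $b+S$ with $b>0$ and $S$ real and antisymmetric. The matrix $2b(b+S)^{-1}-1=(b-S)(b+S)^{-1}$ is orthogonal. Adding the terms gives

$$\chi_{\mathbf B}\in\mathbb D[0,\chi_0],\tag{6}$$

where $\chi_0$ is the zero-field susceptibility.

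## III. Casimir Energy for Bodies of Arbitrary Shape

Two bounded bodies at positive distance, reciprocal or not, have the interaction free energy [8]

$$\mathcal F=k_BT{\sum_{l\ge0}}'\ln\det(1-\mathsf T_1\mathsf G\mathsf T_2\mathsf G),\qquad \xi_l=2\pi lk_BT/\hbar.\tag{7}$$

The prime halves the term $l=0$, which is understood as the limit $\xi\to0^+$. Our estimates at fixed frequency hold for every $\xi>0$ and pass to this limit. At $T=0$, $k_BT\sum'$ becomes $(\hbar/2\pi)\int_0^\infty\mathrm d\xi$.

Let $K_i=\chi_{0,i}^{1/2}$. By Eqs. (3) and (6), $\mathsf T_i=\Lambda_i^\dagger W_i\Lambda_i$ with $\Lambda_i=(1+K_i\mathsf GK_i)^{-1/2}K_i$ and $\|W_i\|\le1$. At zero field $W_i=1$.

The operator $Y=\Lambda_1\mathsf G\Lambda_2^\dagger$ is Hilbert–Schmidt, since the kernel of $\mathsf G$ is smooth between the bodies. It also satisfies $\|Y\|<1$. Indeed, the bounded block operator with entries $\delta_{ij}+K_i\mathsf GK_j$ is at least 1. Normalizing its diagonal blocks to 1 leaves a strictly positive operator with off-diagonal block $Y$.

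We may thus expand

$$\ln\det(1-\mathsf T_1\mathsf G\mathsf T_2\mathsf G)=-\sum_{j\ge1}\frac1j\operatorname{Tr}(W_1YW_2Y^\dagger)^j.$$

Hölder's inequality for Schatten norms [15] gives

$$|\operatorname{Tr}(W_1YW_2Y^\dagger)^j|\le\operatorname{Tr}(YY^\dagger)^j.\tag{8}$$

The right side is the zero-field term. Summation yields our first main result,

$$\boxed{|\mathcal F(\mathbf B)|\le-\mathcal F(0).}\tag{9}$$

It holds for all shapes, temperatures and field configurations. A field acting through the Lorentz force can never strengthen the Casimir binding.

## IV. Casimir Force for Two Planar Surfaces

Let plate 1 lie to the left and plate 2 to the right of a vacuum gap of width $L$, with the $z$ axis along their normal. For an in-plane wave vector $k\,\mathbf e_x$ we set

$$\kappa=\sqrt{\xi^2+k^2},\qquad t=\xi/\kappa,\qquad x=\mathrm e^{-2\kappa L}.$$

The kernel of $\mathsf G$ from plate 1 to plate 2 is $\sqrt x\sum_{\lambda=p,s}\mathbf e_{2\lambda}\mathbf e_{1\lambda}^\dagger$, with

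$$\mathbf e_{ip}=\frac{\mathrm e^{-\kappa\tilde z}}{\sqrt{2\kappa}}\big(\kappa,0,(-1)^i\,\mathrm ik\big),\qquad \mathbf e_{is}=\frac{\mathrm e^{-\kappa\tilde z}}{\sqrt{2\kappa}}(0,\xi,0).$$

Here $\tilde z$ is the depth inside plate $i$. The $2\times2$ matrix $(R_i)_{\lambda\lambda'}=\langle\mathbf e_{i\lambda},\mathsf T_i\mathbf e_{i\lambda'}\rangle$ is minus the reflection matrix in this basis. It inherits the disk property (4).

Differentiating Eq. (7) per unit area gives the pressure, which we count as **positive for attraction**:

$$P=[\![\Phi]\!],\qquad \Phi=\operatorname{Tr}\frac{xR_1R_2}{1-xR_1R_2},\qquad [\![F]\!]\equiv\frac{k_BT}{\pi}{\sum_l}'\int_{\xi_l}^\infty\mathrm d\kappa\,\kappa^2F.\tag{10}$$

At $T=0$ this is the force formula of Ref. [7], with $f=-P$. Without rotational symmetry, $\Phi$ must also be averaged over the direction of the wave vector.

Since $Y\propto\sqrt x$, the derivative with respect to $L$ only multiplies the $j$th term of the expansion by $-2j\kappa$. Equation (8) therefore also gives

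$$|P|\le P_0\tag{11}$$

whenever $\chi_i\in\mathbb D[0,\chi_{0,i}]$, where $P_0$ is the pressure between the media $\chi_{0,i}$. This holds for any field direction. To determine the sign of $P$ we need more information on the permittivity.

## V. Theoretical Model of the Gyroelectric Plates

### A. Condition on the permittivity

As in Ref. [7], each half space has a susceptibility of the form

$$\chi=\begin{pmatrix}\chi_{xx}&\chi_{xy}&0\\-\chi_{xy}&\chi_{xx}&0\\0&0&\chi_{zz}\end{pmatrix}.\tag{12}$$

The two plates may differ, and $\chi_{xx}$ and $\chi_{xy}$ may depend on depth. We assume that $\chi_{zz}(\mathrm i\xi)$ is independent of depth, positive and nonincreasing in $\xi$. The last two properties follow from passivity and the Kramers–Kronig relations.

Our only further assumption is that, for all $\xi>0$,

$$\chi_{xx}^2+\chi_{xy}^2\le\chi_{xx}\chi_{zz}.\tag{13}$$

Equivalently, $(\chi^{-1})_{xx}\ge(\chi^{-1})_{zz}$. The resistivity tensor is $(\epsilon_0\xi\chi)^{-1}$, so Eq. (13) says that the transverse resistivity is at least the longitudinal one.

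The transverse block of Eq. (12) is a normal matrix with eigenvalues $\chi_{xx}\pm\mathrm i\chi_{xy}$. Hence Eq. (13) is equivalent to

$$\chi\in\mathbb D[\chi_{zz}\mathbf e_z\mathbf e_z,\ \chi_{zz}1].\tag{14}$$

From now on, $P_0$ is the pressure between the isotropic half spaces with susceptibilities $\chi_{zz,i}$. Equation (11) applies with this choice.

### B. Drude–Lorentz media and InSb

For a homogeneous medium of the form (5) with $\mathbf B\parallel\mathbf e_z$, the component $\chi_{zz}=\chi_0$ does not depend on the field. Equation (6), restricted to the transverse block, is then exactly Eq. (13). The condition therefore holds for any number of carrier species and resonances, any damping and any field strength. In this case $P_0$ is the zero-field pressure.

The InSb model of Ref. [7] is an example, for any $\epsilon_{\rm inf}\ge1$. The two ends of the disk (14) are the unmagnetized medium and a medium whose charges can move only along $z$, as they would in an infinite field.

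### C. Reflection coefficients

Put $m=\sqrt{1+\chi_{zz}}$ and $n=\sqrt{1+t^2\chi_{zz}}$. After elimination of $E_z$, Maxwell's equations for $\phi=(tE_x,E_y)^\top$ read

$$-\frac{\mathrm d}{\mathrm d\tilde z}\left[\begin{pmatrix}m^2/n^2&0\\0&1\end{pmatrix}\frac{\mathrm d\phi}{\mathrm d\tilde z}\right]+\kappa^2\begin{pmatrix}1+\chi_{xx}&t\chi_{xy}\\-t\chi_{xy}&1+t^2\chi_{xx}\end{pmatrix}\phi=0.\tag{15}$$

In the gap, $\phi=(\mathrm e^{-\kappa\tilde z}-\mathrm e^{\kappa\tilde z}R)\phi_0$. The coefficients are real, so $R$ is real.

Reversing $\chi_{xy}$ transposes $R$, because $\mathsf T[\chi^\top]=\mathsf T[\chi]^\dagger$. By Eq. (15), the same reversal changes the sign of the off-diagonal entries. Thus

$$R=\begin{pmatrix}p&h\\-h&s\end{pmatrix},\qquad p,s,h\in\mathbb R.\tag{16}$$

At the two ends of the disk (14), Eq. (15) is diagonal and gives $R=\operatorname{diag}(w,0)$ and $R=\operatorname{diag}(\rho,\sigma)$, with

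$$w=\frac{m-n}{m+n},\qquad\rho=\frac{m^2-n}{m^2+n},\qquad\sigma=\frac{n-1}{n+1}.$$

We compare these with the normal-incidence coefficient $r=(m-1)/(m+1)$, which depends only on $\xi$ and is nonincreasing. With $\vartheta=\frac12\ln m$ and $\nu=\frac12\ln n\in[0,\vartheta]$,

$$r=\tanh\vartheta,\quad\sigma=\tanh\nu,\quad w=\tanh(\vartheta-\nu),\quad\rho=\tanh(2\vartheta-\nu).$$

Monotonicity, subadditivity and concavity of $\tanh$ on the positive axis give

$$\sigma\le r,\qquad w\le r,\qquad\rho-w\le r,\qquad\rho+\sigma\le2r.\tag{17}$$

Since $n\le1+tm$, we also have

$$\frac wr=\frac{(1-t^2)(m+1)^2}{(m+n)^2}\ge\frac{1-t}{1+t}.\tag{18}$$

Finally, Eq. (4) and $\sigma\le r$ show that, for every medium obeying Eq. (13),

$$R\in\mathbb D[\operatorname{diag}(w,0),\operatorname{diag}(\rho,r)].\tag{19}$$

## VI. Results

### A. Lower bound for a single mode

In this subsection we use only that $R_1$ and $R_2$ obey Eqs. (16) and (19), that $0<x<1$, and that

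$$0<r_i\le1,\qquad yr_i\le w_i<\rho_i\le1,\qquad d_i\equiv\rho_i-w_i\le\beta r_i\tag{20}$$

for some $y\in[0,1]$ and $\beta\ge1$. For half spaces, Eqs. (17) and (18) allow $y=(1-t)/(1+t)$ and $\beta=1$.

Write $\bar y=1-y$ and define

$$X=xr_1r_2,\qquad Z=x\rho_1\rho_2,\qquad g=y^2-\frac{\bar y^2\beta^2}{(1+\beta)^2},\qquad\theta=\frac{X(g-Z/2)}{1-XZ/4}.$$

Then $\theta<1$. It is chosen so that

$$\theta=X(y^2-E),\qquad E\equiv\frac{\bar y^2\beta^2}{(1+\beta)^2}+\frac{(2-\theta)Z}{4}>0.\tag{21}$$

In particular, $\theta\le xw_1w_2$.

With $\tau=\operatorname{Tr}R_1R_2=p_1p_2+s_1s_2-2h_1h_2$ and $\delta=\det R_1\det R_2$, we have

$$\Phi=\frac{x\tau-2x^2\delta}{1-x\tau+x^2\delta}.\tag{22}$$

The denominator is positive because $\|R_i\|\le1$. Hence $\Phi\ge\theta/(1-\theta)$ is equivalent to

$$Q\equiv x\tau-(2-\theta)x^2\delta-\theta\ge0.\tag{23}$$

We prove Eq. (23) in three steps.

*Reduction to extreme plates.* For each plate write $p=w+du$, $s=rv$ and $h=\sqrt{dr}\,\eta$. The norm condition in Eq. (2) becomes

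$$\sqrt{(u+v-1)^2+4\eta^2}+|u-v|\le1.$$

Thus $u,v\in[0,1]$ and $\eta^2\le\min(u,v)-uv$. It follows that

$$0\le\det R\le\Delta\equiv r\,[wv+d\min(u,v)].$$

Replacing $\delta$ by $\Delta_1\Delta_2$ can only lower $Q$. After this replacement, $Q$ is affine in each of the two quadruples $(p,s,h,\Delta)$. Each quadruple is a convex combination of the points

$$\mathcal P=(\rho,0,0,0),\qquad\mathcal S=(w,r,0,wr),\qquad\mathcal C(u')=(w+du',\,ru',\,h',\,r\rho u'),$$

where $h'^2\le dr\,u'(1-u')$.

To see this for $v\ge u$, give weight $v-u$ to $\mathcal S$. Give the remaining weight $b=1-v+u$ to $\mathcal C(u/b)$ with $h'=h/b$, omitting this term if $b=0$. For $u\ge v$, exchange $u$ and $v$ and use $\mathcal P$ in place of $\mathcal S$. It therefore suffices to prove Eq. (23) for these points.

*One plate is $\mathcal P$ or $\mathcal S$.* The entry $h$ of the other plate then drops out. If that plate is $\mathcal C(u')$, then $Q$ is affine in $u'$, and we may take $u'=0$ or $1$. Both plates are now diagonal, with $\Delta=ps$.

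Put $\lambda_1=xp_1p_2\in[xw_1w_2,1)$ and $\lambda_2=xs_1s_2\in[0,1)$. Then

$$Q=(\lambda_1-\theta)(1-\lambda_2)+(1-\theta)\lambda_2(1-\lambda_1)\ge0.\tag{24}$$

*Both plates are of type $\mathcal C$.* By continuity we may assume $u_i'>0$ and write $u_i'=1/(1+q_i^2)$ with $q_i\ge0$. Then

$$p_i=u_i'(\rho_i+w_iq_i^2),\qquad |h_i|\le u_i'q_i\sqrt{d_ir_i}.$$

Set $\hat d_i=d_i/r_i$, $\hat d=(\hat d_1\hat d_2)^{1/2}\le\beta$ and $q=q_1q_2$. Expanding $Q$ gives

$$\frac{Q}{u_1'u_2'}\ge XA+q_1^2(xw_1\rho_2-\theta)+q_2^2(x\rho_1w_2-\theta)+q^2(xw_1w_2-\theta)-2X\hat dq.$$

The constant term is $XA=Z+X-(2-\theta)XZ-\theta$. It is nonnegative by Eq. (24) with $\lambda_1=Z$ and $\lambda_2=X$.

By Eqs. (20) and (21), the three brackets are at least $X(E+y\hat d_2)$, $X(E+y\hat d_1)$ and $XE$, respectively. The inequality of arithmetic and geometric means yields

$$\frac{Q}{Xu_1'u_2'}\ge A-2(\bar y\hat d-E)q+Eq^2.\tag{25}$$

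If $\bar y\hat d\le E$, this is nonnegative.

Otherwise $E<\hat d$, and we examine the discriminant. From $Z/X\ge(y+\hat d_1)(y+\hat d_2)\ge(y+\hat d)^2$ we obtain

$$A\ge(1+\hat d)^2-2\bar y\hat d+E-(2-\theta)Z,$$

and therefore

$$AE-(\bar y\hat d-E)^2\ge E(1+\hat d)^2-\bar y^2\hat d^2-(2-\theta)ZE.$$

Insert the two terms of $E$ from Eq. (21) into $E(1+\hat d)^2$. The first contributes at least $\bar y^2\hat d^2$, since $\hat d\le\beta$. The second contributes at least $(2-\theta)Z\hat d\ge(2-\theta)ZE$, since $(1+\hat d)^2\ge4\hat d$. So the right side of Eq. (25) is nonnegative in this case too, which proves Eq. (23).

With $g_1=g-Z/2$ and $g_2=g-Z/4$, the bound reads

$$\Phi\ge\frac{\theta}{1-\theta}=X\left[g_1+\frac{Xg_1g_2}{1-Xg_2}\right].$$

The last fraction is negative only if $g_1<0<g_2$. Then $g_2<1/4$ and $|g_1g_2|\le Z^2/64$, so the fraction is at least $-Z/48$. Since $Z\le x$, we conclude that

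$$\Phi\ge X\left(g-\tfrac{25}{48}x\right).\tag{26}$$

### B. Attraction for arbitrary field strength

For half spaces,

$$g(t)=\frac{1-2t}{(1+t)^2},\qquad I\equiv\int_0^1g\,\mathrm dt=\tfrac32-2\ln2=0.11370\ldots$$

The function $g$ is decreasing and convex on $[0,1]$. It is negative for $t>1/2$, so Eq. (26) allows modes near normal incidence to repel. We show that the remaining modes always outweigh them.

At fixed frequency, $r_1r_2$ does not depend on $\kappa$, and rescaling $\kappa$ gives

$$\int_\xi^\infty\kappa^2x^j\,\mathrm d\kappa=\frac1{j^3}\int_{j\xi}^\infty\kappa^2x\,\mathrm d\kappa.\tag{27}$$

For $j=2$ this means $[\![xX]\!]=\frac18[\![X\,\mathbb 1_{t\le1/2}]\!]$. Because $25/384<1/15$, Eq. (26) implies

$$P-\tfrac1{20}[\![X]\!]\ge[\![XH]\!],\qquad H(t)=g(t)-\tfrac1{15}\mathbb 1_{t\le1/2}-\tfrac1{20}.\tag{28}$$

The function $H$ changes sign once, from positive to negative, at some $t_0<1/2$.

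We now fix $\kappa$ and sum over the frequencies $\xi_l\le\kappa$, that is, over $t_l=\xi_l/\kappa$ with $l=0,\dots,N$ and $N=\lfloor\kappa/\xi_1\rfloor$. Since $r_1r_2$ is nonincreasing in $\xi$,

$${\sum_l}'\,r_1r_2(\xi_l)\,H(t_l)\ge r_1r_2(t_0\kappa)\,{\sum_l}'H(t_l).$$

For $N\ge1$ we have $t_l\le l/N$. The condition $t_l\le1/2$ holds exactly for $l\le\lfloor N/2\rfloor$. Hence $\sum'H(t_l)\ge S_N-U_N$, where

$$S_N={\sum_{l=0}^N}{}'g(l/N),\qquad U_N=\frac{N+\frac12}{20}+\frac{\lfloor N/2\rfloor+\frac12}{15},$$

and $S_0=1/2$.

The trapezoidal rule overestimates the integral of a convex function, and $g(1)=-1/4$. So $S_N\ge NI-1/8$, while $U_N\le N/12+7/120$. This gives $S_N>U_N$ for $N\ge7$. The other cases are short sums of rational numbers:

| $N$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $S_N\ge$ | 0.500 | 0.250 | 0.250 | 0.317 | 0.406 | 0.505 | 0.608 |
| $U_N\le$ | 0.059 | 0.109 | 0.225 | 0.275 | 0.392 | 0.442 | 0.559 |

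Thus $[\![XH]\!]\ge0$, and $P\ge[\![X]\!]/20$ at every $T>0$. At $T=0$ the sum becomes an integral over $t\in[0,1]$, and the same argument works with $1/20$ replaced by $I-1/30>0.0803$.

It remains to compare $[\![X]\!]$ with $P_0$. By Eq. (17), the integrand of $P_0$ is at most

$$\frac{x(\rho_1\rho_2+\sigma_1\sigma_2)}{1-x}\le\frac{4X}{1-x}.$$

Expanding in $x$ and using Eq. (27) gives $P_0\le4\zeta(3)[\![X]\!]<4.81\,[\![X]\!]$. Together with Eq. (11), we obtain the central result. **For any two half spaces satisfying the assumptions of Sec. V A, at every distance and temperature,**

$$\boxed{0<\frac{P_0}{100}\le P\le P_0.}\tag{29}$$

At $T=0$ the lower bound improves to $P_0/60$.

No choice of doping, damping or normal field, parallel or antiparallel, can therefore cancel or reverse the force between isotropic Drude–Lorentz half spaces. Conversely, homogeneous half spaces of the form (12) can repel only if one of them violates Eq. (13) at some imaginary frequency. The repulsive bulk models mentioned in Sec. I do violate it. The garnet-like model of Ref. [7] has $\chi_{zz}=0$, and the idealized Weyl medium of Ref. [6] has $\chi_{xy}\ne0$ with $\chi_{xx}=\chi_{zz}$.

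The ordering of the two field configurations seen in Ref. [7] also holds in general for identical plates and equal field strengths. In that case $\tau=p^2+s^2\mp2h^2$ for parallel and antiparallel fields, while $\delta$ is unchanged. Since Eq. (22) increases with $\tau$, parallel fields never give the stronger attraction.

We do not claim that the lower constant in Eq. (29) is optimal, but it cannot exceed $0.114$. For a Drude medium at $T=0$, let first $\omega_c\to\infty$ and then $\Omega\to\infty$. Then $R\to\operatorname{diag}(y,0)$ with $y=(1-t)/(1+t)$, and dominated convergence gives

$$\frac P{P_0}\to\frac1{2\zeta(4)}\int_0^1\operatorname{Li}_4(y^2)\,\mathrm dt\le\frac12\int_0^1y^2\,\mathrm dt=I.$$

The largest possible reduction factor at $T=0$ thus lies between 8.7 and 60.

### C. Nonretarded limit

For homogeneous half spaces at $T=0$, the nonretarded pressure is [7]

$$P=\frac{\hbar}{8\pi^2L^3}\int_0^\infty\operatorname{Li}_3(p_1p_2)\,\mathrm d\xi,\qquad p=\frac{\sqrt{\epsilon_{xx}\epsilon_{zz}}-1}{\sqrt{\epsilon_{xx}\epsilon_{zz}}+1},$$

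provided the integral converges. Equation (13) implies $0\le\chi_{xx}\le\chi_{zz}$. Hence $r\le p\le\rho$, where now $\rho=2r/(1+r^2)$.

Put $b=\rho_1\rho_2\le4r_1r_2$. Using $\operatorname{Li}_3(b)\le b+[\zeta(3)-1]b^2$, we find

$$4\operatorname{Li}_3(p_1p_2)\ge4r_1r_2=b(1+r_1^2)(1+r_2^2)\ge b(1+b/2)\ge\operatorname{Li}_3(b).$$

Therefore

$$P_0/4\le P\le P_0\qquad\text{(nonretarded)}.\tag{30}$$

Both constants are optimal. The upper one is attained at zero field. The lower one is approached by a weak Lorentz oscillator in an infinite field, for which $p=r\simeq\chi_0/4$ and $\rho\simeq\chi_0/2$. The saturation factor of about 2 found for InSb [7] lies inside this range.

### D. Finite thickness and Casimir repulsion

Replace the half spaces by slabs of thickness at least $a$, backed by vacuum. By Eq. (4), the inclusion (19) remains valid if $w$ is replaced by the coefficient of a slab of thickness $a$ at the lower end of the disk. From Eq. (15), this coefficient is

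$$w_a=w\,\frac{1-\mathrm e^{-2\ell}}{1-w^2\mathrm e^{-2\ell}},\qquad\ell=\frac{\kappa an}{m}.$$

Since $1-w^2\le4n/m$,

$$1-\frac{w_a}w\le\frac{1-w^2}{2\ell+1-w^2}\le\frac2{\kappa a+2}\equiv\varepsilon.$$

Conditions (20) now hold with $y=(1-\varepsilon)(1-t)/(1+t)$ and $\beta=1+\varepsilon$. For $0\le y\le1$ and $\beta\ge1$ we have $|\partial g/\partial y|\le2$ and $|\partial g/\partial\beta|\le1/4$. So $g$ drops by at most $9\varepsilon/4\le9/(2\kappa a)$.

Direct integration shows that $\int_\xi^\infty\kappa x\,\mathrm d\kappa\le L\int_\xi^\infty\kappa^2x\,\mathrm d\kappa$. Combining this with Sec. VI B gives

$$P\ge\left(\frac1{20}-\frac{9L}{2a}\right)[\![X]\!].\tag{31}$$

Slabs thicker than $90L$ therefore attract at every temperature and field strength.

Some condition on the thickness is necessary, as the known repulsion between Hall sheets [4,5,9] shows. Take two identical lossless Drude slabs in parallel fields, with $\Omega^2=2\alpha\omega_c/a$, and let $a\to0$ and $\omega_c\to\infty$. Then $a\chi_{xx}\to0$ and $\xi a\chi_{xy}\to\pm2\alpha$, while $n^2/m^2\le1$.

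In Eq. (15), $\phi$ becomes continuous across the slab and its derivative jumps by $\pm2\alpha\kappa J\phi$, where $J$ is the unit antisymmetric matrix. The eigenvalues of $R$ tend to $\pm\mathrm i\alpha/(1\pm\mathrm i\alpha)$. For $\alpha=1/\sqrt3$ and $T=0$, dominated convergence with $|\Phi|\le2x/(1-x)$ gives

$$P\to\frac{3\hbar}{8\pi^2L^4}\operatorname{Re}\operatorname{Li}_4\!\left(\tfrac14\mathrm e^{2\pi\mathrm i/3}\right)\le\frac{3\hbar}{8\pi^2L^4}\left(-\frac18+\frac1{192}\right)<0.$$

Thin films with suitable finite parameters thus repel, although half spaces of the same medium attract.

## VII. Conclusion

The scattering operator of a magnetized Drude–Lorentz body lies in a disk fixed by its zero-field response. This shows that the field cannot increase the Casimir binding, whatever the shape of the bodies.

For half spaces with their gyrotropy axis along the normal, a single inequality between the transverse and longitudinal resistivities guarantees attraction. The attraction found numerically for InSb is therefore a property of all isotropic Drude–Lorentz media, at any field strength, distance and temperature. The field can reduce their pressure by at most a factor of 100, and by at most the optimal factor of 4 in the nonretarded limit. Repulsion between homogeneous plates in this geometry requires either a violation of the resistivity condition or a thickness of at most $90L$.

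The optimal constant in Eq. (29) and the critical thickness remain undetermined. For tilted fields we have proved the upper bounds (9) and (11), but not the sign of the force.

## References

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956).

[3] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).

[4] M. Bordag and D. V. Vassilevich, Phys. Lett. A **268**, 75 (2000).

[5] W.-K. Tse and A. H. MacDonald, Phys. Rev. Lett. **109**, 236806 (2012).

[6] J. H. Wilson, A. A. Allocca, and V. M. Galitski, *Repulsive Casimir force between Weyl semimetals*, arXiv:1501.07659.

[7] S. Fuchs, F. Lindel, R. V. Krems, G. W. Hanson, M. Antezza, and S. Y. Buhmann, *Casimir-Lifshitz force for nonreciprocal media and applications to photonic topological insulators*, arXiv:1707.04577.

[8] D. Gelbwaser-Klimovsky, N. Graham, M. Kardar, and M. Krüger, *Equilibrium forces on non-reciprocal materials*, arXiv:2205.13470.

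[9] I. Fialkovsky, N. Khusnutdinov, and D. Vassilevich, Phys. Rev. B **97**, 165432 (2018).

[10] A. G. Grushin, *Quantum-geometric bounds on Casimir repulsion*, arXiv:2608.18347.

[11] C. Henkel and K. Joulain, *Casimir force between designed materials: what is possible and what not*, arXiv:quant-ph/0407153.

[12] R. Esquivel-Sirvent, R. Garcia-Serrano, M. A. Palomino-Ovando, and G. H. Cocoletzi, *The role of magnetoplasmons in Casimir force calculations*, arXiv:0912.4227.

[13] Yu. L. Shmul'yan, *Operator balls*, Integral Equations Operator Theory **13**, 864 (1990).

[14] P. S. Venkataram, S. Molesky, P. Chao, and A. W. Rodriguez, Phys. Rev. A **101**, 052115 (2020).

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005), Chap. 2.
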